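\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LPOPT}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\TSPOPT}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\GOPT}{\mathrm{OPT}_{\mathrm{G}}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\VDV}{\mathrm{VDV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Characterizing the Approximability of the\\ Circulant Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the symmetric circulant Traveling Salesman Problem can be approximated when an instance is given by the number of cities $n$, in binary, and a list of its finite-cost stripes. The subtour LP gives a $2$-approximation in this model. We prove that no polynomial-time algorithm achieves a smaller constant unless P${}={}$NP. We then show that the threshold drops from $2$ to $1$ if cities may be revisited, by giving an approximation scheme that runs in time polynomial in the size of the list and in $\log n$. In particular, metric circulant TSP has a PTAS, where the previous guarantee was $\frac43$. Both results have unconditional polyhedral counterparts. Exponentially many inequalities must be added to the subtour LP before its integrality gap on circulant instances falls to a constant below $2$, while on metric circulant instances its integrality gap is exactly $\frac{10}{9}$.
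\end{abstract}

\section{Introduction}

In the symmetric traveling salesman problem (TSP) we are given nonnegative costs on the edges of the complete graph $K_n$, and we seek a Hamiltonian cycle of least total cost. How well this can be done in polynomial time depends on what is assumed about the costs. With no assumptions, no constant approximation factor is possible unless P${}={}$NP. When the costs are \emph{metric}, the algorithm of Christofides \cite{Chr76} and Serdyukov \cite{Serd78} achieves $\frac32$, and Karlin, Klein, and Oveis Gharan \cite{KKO21} do slightly better, but an approximation scheme would imply P${}={}$NP (see Karpinski, Lampis, and Schmied \cite{KLS15}). Approximation schemes are known for costs with low-dimensional geometry (see Arora \cite{Aro98}, Mitchell \cite{Mit99}, and Bartal, Gottlieb, and Krauthgamer \cite{BGK16}).

Here the assumption is symmetry. In {\bf circulant TSP} the cities are the elements of $\Z_n$, and the cost of the edge $\{u,u+s\}$ depends only on its {\bf length} $\pm s$. The edges of one length form a {\bf stripe}. The costs need not be metric. The problem goes back to Garfinkel's work on wallpaper waste \cite{Gar77}, and its complexity is posed as an open question in the surveys of Gilmore, Lawler, and Shmoys \cite{GLS85} and Burkard, De\u{\i}neko, Van Dal, Van der Veen, and Woeginger \cite{Bur98}. Gutekunst, Jin, and Williamson \cite{GJW22} solve the case in which only two stripes have finite cost. As they point out, such an instance is described by a few numbers, so an efficient algorithm should run in time polynomial in $\log n$. We use the same input model with any number of stripes: an instance consists of $n$, in binary, and a list of lengths with their costs. We call this the {\bf stripe-list model}.

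The best published approximation factor for circulant TSP is $2$. It comes from a lower bound and heuristic of Van der Veen, Van Dal, and Sierksma \cite{VDV91}, completed by Gerace and Greco \cite{GG08}. For metric circulant costs, Gerace and Irving \cite{GI98} obtain $\frac43$. Metric TSP is equivalent to the {\bf graphical} problem, in which cities and edges may be reused. Beal, Bouabida, Gutekunst, and Rustad \cite{BBGR24} give a $\frac{10}{9}$-approximation for the graphical problem with two stripes.

The lower bound of \cite{VDV91} is closely tied to the {\bf subtour LP}. Writing $\delta(U)$ for the set of edges leaving $U$, this is
\[
\begin{array}{lll}
\min & \sum_{e} c_ex_e\\
\text{subject to} & \sum_{e\in\delta(\{v\})}x_e=2, & v\in \Z_n,\\
& \sum_{e\in\delta(U)}x_e\ge 2, & \emptyset\ne U\subsetneq \Z_n,\\
& 0\le x_e\le 1, & e\in E(K_n).
\end{array}
\]
Gutekunst and Williamson \cite{GW19} proved a conjecture of de Klerk and Dobre \cite{dKD11} that the two bounds coincide, and they showed that the integrality gap on circulant instances is exactly $2$. They also showed that the crown inequalities \cite{NR92} leave the gap unchanged, and asked which inequalities would reduce it. Their later circlet inequalities \cite{GW23} were designed to cut off the known bad examples.

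We prove two main results, which together determine the approximability of circulant TSP in the stripe-list model. The first is that the subtour LP is an optimal approximation algorithm: achieving any constant below $2$ is NP-hard. The second is that the graphical problem has a polynomial-time approximation scheme. This gives a PTAS for metric circulant TSP in the usual encoding as well, although circulant metrics can have unbounded doubling dimension.

Each result has a polyhedral counterpart that depends on neither the encoding nor a complexity assumption. To bring the integrality gap down to $2-\eps$ one must add $2^{n^{\gamma}}$ inequalities to the subtour LP, for some $\gamma=\gamma(\eps)>0$. On metric circulant instances, in contrast, the gap of the subtour LP itself is exactly $\frac{10}{9}$. We stress one limitation. Our hardness proof uses exponentially large $n$, so it says nothing about algorithms that may take time polynomial in $n$.

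Section~\ref{sec:bg} collects notation and earlier results. Section~\ref{sec:two} proves both lower bounds from a single lemma. Section~\ref{sec:ptas} gives the approximation scheme, and Section~\ref{sec:gap} computes the metric integrality gap. We close with some questions that our methods leave open.

\section{Circulant TSP: Notation and Background}\label{sec:bg}

An instance consists of $n$ and a list of nonzero lengths $s\in\Z_n$ with rational costs $c(s)\ge0$. We identify $s$ with $-s$, we assume that the listed lengths generate $\Z_n$, and we forbid all other lengths. A {\bf step} is a move from $u$ to $u\pm s$ for a listed $s$. For a multiset $T$ of edges or steps, $c(T)$ is its total cost.

\begin{definition}
A {\bf tour} is a Hamiltonian cycle. A {\bf graphical tour} is a closed walk that visits every vertex or, equivalently, a connected spanning multigraph in which all degrees are even. Their minimum costs are $\TSPOPT$ and $\GOPT$. An {\bf $\alpha$-estimate} of a number $x$ is a number in $[x,\alpha x]$.
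\end{definition}

If all lengths are listed and the costs are metric, then shortcutting gives $\TSPOPT=\GOPT$. A tour can be too long to write down in the stripe-list model, so we state our results for estimates. This makes the hardness result stronger, and our algorithm can also list its graphical tour in time polynomial in $n$ and the input size.

For $\tau\ge0$, let $H(\tau)$ be the subgroup generated by the lengths of cost at most $\tau$, and let $g(\tau)$ be its index. The cosets of $H(\tau)$ are the components formed by the edges of cost at most $\tau$, and $g(\tau)$ is a greatest common divisor. Let $\MST$ be the cost of a minimum spanning tree, so that $\MST\le\GOPT\le2\,\MST$.

Go through the lengths in order of cost, and keep those that enlarge the subgroup generated so far. This gives lengths $b_1,\dots,b_\ell$, costs $w_1\le\dots\le w_\ell$, and subgroups $\{0\}=H_0\subset\dots\subset H_\ell=\Z_n$. Set
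\[
k_i=|H_i|/|H_{i-1}|,\qquad P_0=0,\qquad P_i=k_iP_{i-1}+(k_i-1)w_i .
\]

\begin{proposition}[Bach, Luby, and Goldwasser, cited in \cite{GLS85}]\label{prop:path}
A minimum spanning tree of $H_i$ costs $P_i$, and $H_i$ has a Hamiltonian path of this cost that uses only the lengths $b_1,\dots,b_i$.
\end{proposition}

The bound of Van der Veen, Van Dal, and Sierksma is $\VDV=P_\ell+w_\ell$. It is computable in polynomial time in the stripe-list model. Let $\LPOPT$ be the value of the subtour LP.

\begin{theorem}[Gerace and Greco \cite{GG08}; Gutekunst and Williamson \cite{GW19}]\label{thm:GW}
Every circulant instance satisfies
\[
\LPOPT=\VDV\le\TSPOPT\le2\,\VDV .
\]
Moreover, suppose that $m=\gcd(n,a)>1$, that $\gcd(m,b)=1$, and that $a,b\ne n/2$. Then weight $1-m/n$ on each edge of length $a$ and weight $m/n$ on each edge of length $b$ is feasible for the subtour LP.
\end{theorem}

The {\bf integrality gap} of a relaxation on a class of instances is the supremum of $\TSPOPT$ divided by the value of the relaxation. Finally, we need a standard consequence of the PCP theorem.

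\begin{theorem}[Bellare, Goldwasser, Lund, and Russell \cite{BGLR93}; see Arora, Babai, Stern, and Sweedyk \cite{ABSS97}]\label{thm:cover}
Fix $\Gamma>1$. Given a finite set $U$, a family $\mathcal F$ of subsets of $U$, and an integer $K$, it is NP-hard to distinguish between the following cases: some $K$ members of $\mathcal F$ partition $U$, or every subfamily that covers $U$ has at least $\Gamma K$ members.
\end{theorem}

\section{The Factor of Two Is Optimal}\label{sec:two}

This section proves our first main result and its polyhedral counterpart.

\begin{theorem}\label{thm:hard}
In the stripe-list model, a $2$-estimate of $\TSPOPT$ can be computed in polynomial time. For every constant $\alpha<2$, computing an $\alpha$-estimate is NP-hard.
\end{theorem}

\begin{theorem}\label{thm:ineq}
For every $\eps>0$ there is a $\gamma>0$ such that the following holds for infinitely many $n$. Add to the subtour LP on $K_n$ at most $2^{n^\gamma}$ linear inequalities in the variables $x_e$, each valid for all tours. Then the integrality gap on circulant instances is still greater than $2-\eps$.
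\end{theorem}

Both proofs use the same instances. Let $m\ge3$ be odd, let $Y$ be a finite set of integers containing a nonzero element, and put
\[
N=10m^2\max_{y\in Y}|y|,\qquad n=mN,\qquad s_y=1+4m^2y\quad(y\in Y).
\]
The edges of length $m$ form $m$ cycles, the residue classes mod $m$, which we call {\bf layers}. An edge $\{u,u+s_y\}$ joins consecutive layers, and we call it a {\bf cross edge of type $y$}. Distinct types are distinct stripes, since $|s_y|<n/2$ and $s_y\equiv1\pmod m$.

The next lemma says that a tour with few cross edges must wind once around the layers, and that it can close up only by solving a linear equation. Winding arguments of this kind are used for two stripes in \cite{GreG07,GW19,GJW22}.

\begin{lemma}\label{lem:layers}
Consider tours that use only layer edges and cross edges.
\begin{enumerate}[(a)]
\item For each $y\in Y$, some tour has exactly $2m-2$ cross edges, all of type $y$.
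\item If $y_1,\dots,y_m\in Y$, not necessarily distinct, sum to zero, then some tour has exactly $m$ cross edges, of types $y_1,\dots,y_m$.
\item If a tour has $t_y$ cross edges of type $y$ and $\sum_yt_y<2m-2$, then there are integers $z_y$ with
\[
|z_y|\le t_y,\qquad \sum_yz_y=m,\qquad\sum_yz_y\,y=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), start with the $m$ layer cycles. For $j=0,\dots,m-2$, delete a remaining edge of layer $j$ and its translate by $s_y$, and join their ends by two edges of type $y$. Each such exchange merges two cycles.

For (b), start at $0$. For $j=1,\dots,m$, run through the whole current layer and then step by $+s_{y_j}$. Running through a layer moves us by $+m$ or $-m$, as we choose. Since $m$ is odd, we can make these moves sum to $-m$. The cross steps sum to $m$, so we return to $0$.

For (c), let $k=\sum_yt_y$. Call a layer edge \emph{missing} if the tour does not use it. Every vertex has degree $2$ both in the tour and in its layer, so it meets equally many missing edges and cross edges of the tour. Hence there are $k$ missing edges, and together with the $k$ cross edges they form a graph with even degrees. Orient this graph so that in-degree equals out-degree everywhere. Let $z_y$ be the number of arcs that step by $+s_y$ minus the number that step by $-s_y$.

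By flow conservation, the net number of arcs from layer $j$ to layer $j+1$ is an integer $f$ independent of $j$. The number of tour edges between these layers is at least $|f|$ and has the parity of $f$. Since the tour is connected, this number is zero for at most one $j$. So if $f$ were even we would have $k\ge2m-2$, and if $|f|\ge3$ we would have $k\ge3m$. After reversing all arcs if necessary, $f=1$ and thus $\sum_yz_y=m$.

The displacements of all the arcs sum to $0$ mod $n$. The missing edges contribute $m\mu$ for some $|\mu|\le k$. Dividing by $m$ gives
\[
1+\mu+4m\sum_yz_y\,y\equiv0\pmod N .
\]
The left side is less than $N$ in absolute value, so it is zero. Since $|1+\mu|<4m$, we get $\sum_yz_y\,y=0$.
\end{proof}

We now encode exact cover as a linear equation, as Arora et al.\ \cite{ABSS97} do for lattice problems.

\begin{proof}[Proof (Theorem \ref{thm:hard})]
By Theorem~\ref{thm:GW}, $2\,\VDV$ is a $2$-estimate. For the hardness, choose integers $\Gamma>1$ and $m_0\ge3$ such that $2m-2>\alpha(m+m/\Gamma)$ for all $m\ge m_0$. Take an instance of Theorem~\ref{thm:cover}, with $U=\{1,\dots,|U|\}$ and with the sets in $\mathcal F$ distinct and nonempty. Let $m$ be the least odd integer that is at least $\max\{K,m_0\}$. For $X\subseteq U$ let $v(X)=\sum_{j\in X}(2m)^j$. Let $Y$ consist of
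\[
y_0=-v(U)\qquad\text{and}\qquad y_X=m\,v(X)-v(U)\quad(X\in\mathcal F).
\]
Layer edges cost $0$, edges of type $y_0$ cost $1$, and edges of type $y_X$ cost $1+m/(\Gamma K)$. This instance has polynomial size.

Suppose that $K$ sets partition $U$. Their types, together with $m-K$ copies of $y_0$, sum to zero. By Lemma~\ref{lem:layers}(b), $\TSPOPT\le m+m/\Gamma$.

Suppose instead that every cover has at least $\Gamma K$ sets. We claim that $\TSPOPT\ge2m-2$. Only tours with fewer than $2m-2$ cross edges need to be considered. For such a tour, Lemma~\ref{lem:layers}(c) gives integers $z_X$ with $\sum_Xz_Xv(X)=v(U)$. That is,
\[
\sum_{j\in U}\Big(\sum_{X\ni j}z_X-1\Big)(2m)^j=0 .
\]
Each coefficient in parentheses is less than $2m$ in absolute value, so all of them vanish. Hence the sets with $z_X\ne0$ cover $U$. The tour therefore has at least $m$ cross edges, of which at least $\Gamma K$ have the higher cost. It costs at least $2m$, which proves the claim. An $\alpha$-estimate thus distinguishes the two cases.
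\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:ineq})]
Fix an odd $m\ge3$ with $(2m-2)/(m+1)>2-\eps$, and let $p$ be large. We will exhibit $m^p$ instances with a large gap, and show that one valid inequality helps with only an exponentially small fraction of them.

Choose positive integers $y_{ij}$, for $1\le i\le p$ and $1\le j<m$, that satisfy no nontrivial integer linear relation whose coefficients have absolute sum at most $2m^2$. They can be chosen greedily, since at each stage at most $2m^2(2mp)^{2m^2}$ values are excluded. Put $y_{im}=-\sum_{j<m}y_{ij}$, and let $Y$ be the set of all $y_{ij}$. Then $n\le p^{O(m^2)}$. If $\sum z_{ij}y_{ij}=0$ and $\sum|z_{ij}|\le2m$, then substituting for $y_{im}$ shows that $z_{i1}=\dots=z_{im}$ for each $i$.

For $\pi\in\{1,\dots,m\}^p$, let $Y_\pi$ be $Y$ with $y_{i,\pi_i}$ removed for every $i$. In the instance $I_\pi$, layer edges cost $0$, cross edges with types in $Y_\pi$ cost $1$, and all other edges of $K_n$ cost $2m$. A relation as above that is supported on $Y_\pi$ must be trivial. So Lemma~\ref{lem:layers}(c) gives $\TSPOPT(I_\pi)\ge2m-2$.

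For a vector $t=(t_y)_{y\in Y}$, let $x(t)$ put weight $t_y/n$ on each edge of type $y$ and weight $1-\sum_yt_y/n$ on each layer edge. If a tour as in Lemma~\ref{lem:layers} has $t_y$ edges of type $y$, then $x(t)$ is the average of its $n$ translates. Let $\mathbf 1_y$ denote a unit vector. Then $x((2m-2)\mathbf 1_y)$ is an average of tours by Lemma~\ref{lem:layers}(a), and $x(m\mathbf 1_y)$ is feasible for the subtour LP by Theorem~\ref{thm:GW}. Let $t^\pi$ spread a total of $m+1$ evenly over $Y_\pi$. By convexity, $x(t^\pi)$ is feasible for the subtour LP. Its cost in $I_\pi$ is $m+1$.

Now take one valid inequality, and choose $\pi$ uniformly at random. On the points $x(t)$ the inequality reads $\sum_y\alpha_yt_y\ge\alpha_0$. If $\alpha_0\le0$, it holds at $t=0$ and at every $(2m-2)\mathbf 1_y$, and hence at $t^\pi$. Otherwise scale it so that $\alpha_0=1$. Parts (a) and (b) of Lemma~\ref{lem:layers} show that every $\alpha_y$ is positive and that $\sum_j\alpha_{y_{ij}}\ge1$ for every $i$. The random variables
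\[
\xi_i=\frac1{m-1}\sum_{j\ne\pi_i}\min\{\alpha_{y_{ij}},1\}
\]
are therefore independent, lie in $[0,1]$, and have mean at least $1/m$. If $x(t^\pi)$ violates the inequality, their average is below $1/(m+1)$. By Hoeffding's inequality, this has probability at most $\exp(-2p/(m^2+m)^2)$.

So if fewer than $\exp(2p/(m^2+m)^2)$ inequalities are added, some $x(t^\pi)$ satisfies all of them. The gap on $I_\pi$ is then at least $(2m-2)/(m+1)$. Since $n\le p^{O(m^2)}$, the theorem follows.
\end{proof}

The edge-length polytope \cite{GW23,Gut25} is the convex hull of the vectors that count the edges of each length in a tour. Gutekunst \cite{Gut25} shows that it can have superpolynomially many vertices. Adding a complete description of this polytope to the subtour LP gives integrality gap $1$ on circulant instances, so Theorem~\ref{thm:ineq} implies the following.

\begin{corollary}
For some $\gamma>0$ and infinitely many $n$, the edge-length polytope has at least $2^{n^\gamma}$ facets.
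\end{corollary}

\section{An Approximation Scheme for Graphical and Metric Instances}\label{sec:ptas}

We turn to our second main result.

\begin{theorem}\label{thm:ptas}
For every fixed $\eps>0$, a $(1+\eps)$-estimate of $\GOPT$ can be computed in polynomial time in the stripe-list model. A graphical tour of at most this cost can be listed in time polynomial in $n$ and the input size. In particular, metric circulant TSP has a PTAS.
\end{theorem}

The proof has three stages. Lemma~\ref{lem:contract} contracts the very cheap stripes, which leaves an instance whose important costs are within a constant factor of each other. Lemma~\ref{lem:circle} shows that such an instance can either be contracted to constant size, or has the shape of a few long, thin circles. Propositions~\ref{prop:upper} and~\ref{prop:lower} give an approximate formula for the optimum in the second case.

In this section we write $\OPT$ for $\GOPT$. We assume that $1/\eps\ge2$ is an integer, and we compute a $(1+O(\eps))$-estimate. Constants, including those in $O(1)$ terms, depend only on $\eps$. Instances with a constant number of vertices are solved exactly by enumeration.

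\subsection{Contracting Cheap Stripes}

Let $M(\tau)$ be the least cost of a forest whose components are the cosets of $H(\tau)$. It is given by Proposition~\ref{prop:path}, and $M(\tau)\le\MST$. Let $D(\tau)$ be the largest shortest-path distance between two elements of $H(\tau)$, where paths may use any listed length. Reducing the lengths mod $g(\tau)$, and discarding those that vanish, gives a {\bf quotient instance} on the cosets of $H(\tau)$. Let $\OPT_\tau$ be its graphical optimum.

Fix an optimal graphical tour. Call $\tau$ {\bf good} if this tour spends at most $\eps\,\OPT$ on edges whose cost lies in $(\tau,\tau/\eps]$. Among any $1/\eps$ consecutive terms of a geometric sequence with ratio $1/\eps$, at least one is good.

\begin{lemma}\label{lem:contract}
For every $\tau$ we have $\OPT\le M(\tau)+\OPT_\tau+D(\tau)$. If $\tau$ is good, then $M(\tau)+\OPT_\tau\le(1+2\eps)\OPT$.
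\end{lemma}

\begin{proof}
Follow the steps of an optimal closed walk of the quotient instance in $\Z_n$. At the start, and whenever a new coset is reached, insert a translate of the Hamiltonian path of $H(\tau)$ from Proposition~\ref{prop:path}. The walk ends in its initial coset, and it can be closed at cost at most $D(\tau)$. This proves the first statement.

Suppose that the optimal tour has $k$ edges between distinct cosets. They form a graphical tour of the quotient, so they cost at least $\OPT_\tau$. Each costs more than $\tau$. Counting those of cost at most $\tau/\eps$ separately from the others gives $k\tau\le2\eps\,\OPT$. The remaining edges form at most $k+1$ components, so adding at most $k$ edges of cost at most $\tau$ makes every coset connected. Hence the remaining edges cost at least $M(\tau)-k\tau$.
\end{proof}

Put $A=\eps^{-1/\eps}$. Call an instance {\bf reduced} if all costs are at least $1$ and $g(A)\le A$. Note that a reduced instance has $\OPT\ge n$. The proof of Theorem~\ref{thm:ptas} will use Lemma~\ref{lem:contract} to pass to reduced instances. Until that proof, we consider a reduced instance in which $n$ exceeds a sufficiently large constant.

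The next lemma is an elementary, weighted instance of the principle that a vertex-transitive graph of very large diameter resembles a circle (see Benjamini, Finucane, and Tessera \cite{BFT17}).

\begin{lemma}\label{lem:circle}
There is a constant integer $B\ge A$ with the following property. In polynomial time, we can either certify that $D(A)\le\eps n$, or find $r\le n$, a homomorphism $\psi:\Z_n\to\Z_r$, and an integer $h_s\equiv\psi(s)\pmod r$ for each listed length $s$, such that:
\begin{enumerate}[(a)]
\item the kernel of $\psi$ has at most $B$ elements;
\item $|h_s|\le B\,c(s)$ for every $s$;
\item some listed length $t$ has $c(t)\le A$ and $1\le h_t\le B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the lengths of cost at most $A$, let $t$ have the largest order $r$. Suppose first that $r\le\eps n/(2A)$. In the notation of Section~\ref{sec:bg}, $H(A)=H_j$ for some $j$, and each of its elements is reached in at most $k_1+\dots+k_j$ steps of cost at most $A$. Each of these $k_i$ is at most $r$, at most one exceeds $\sqrt n$, and $j\le\log_2n$. So $D(A)\le A(r+\sqrt n\log_2n)\le\eps n$.

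Now suppose that $R:=n/r<2A/\eps$. Write $t=Rt'$, where $t'$ is invertible mod $r$, and let $\psi_0(x)=x/t'\bmod r$. Then $\psi_0$ has a kernel of size $R$, $\psi_0(t)=R$, and $Rx=\psi_0(x)\,t$ in $\Z_n$.

For each listed $s$ let $Q_s=\lfloor\eps n/(4R\,c(s))\rfloor$. If $Q_s\ge1$, continued fractions give coprime integers $p_s,q_s$ with
\[
1\le q_s\le Q_s,\qquad\Big|\frac{\psi_0(s)}r-\frac{p_s}{q_s}\Big|\le\frac1{q_s(Q_s+1)} .
\]
If $Q_s=0$, set $q_s=1$. Let $U=8A/\eps$.

\medskip\noindent{\bf Case 1:} Some $q_s$ exceeds $U$. For $0\le i<q_s$, the point $i\psi_0(s)$ is within $r/q_s$ of $ip_sr/q_s$, and the latter points are evenly spaced mod $r$. So every element of $\Z_r$ is within $2r/U$ of some $i\psi_0(s)$. Every multiple of $t$ is therefore reached by at most $RQ_s$ steps of length $s$ and at most $2r/U$ steps of length $t$. These cost at most $\eps n/2$ in total. Every element of $H(A)$ is within $R$ steps of cost at most $A$ from a multiple of $t$. Hence $D(A)\le\eps n$.

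\medskip\noindent{\bf Case 2:} Every $q_s$ is at most $U$. Modulo $r$, the element $q_s\psi_0(s)$ has a representative of absolute value at most $r/(Q_s+1)\le4R\,c(s)/\eps$. Since $q_s$ divides $U!$, we may take $\psi=U!\,\psi_0$, $h_t=U!\,R$, and $B=8A\,U!/\eps^2$.
\end{proof}

\subsection{A Formula for Thin Instances}

Assume now that Lemma~\ref{lem:circle} has produced $\psi$ and $t$. We unroll the circle $\Z_r$ by passing to the group
\[
\Lambda=\{(x,y)\in\Z_n\times\Z:\ y\equiv\psi(x)\pmod r\}.
\]
We call $h(x,y)=y$ the {\bf height}. There are at most $B$ elements at each height. The projection $\Lambda\to\Z_n$ has kernel generated by $\omega=(0,r)$. A length $s$ lifts to the step $\tilde s=(s,h_s)$, and walks in $\Lambda$ project to walks in $\Z_n$ of the same cost. For $\tau\ge A$, let $\Lambda(\tau)$ be generated by the lifted steps of cost at most $\tau$. It contains $\langle\tilde t\,\rangle$, which has index at most $B^2$ in $\Lambda$. Put $C=2B^4$.

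\begin{lemma}\label{lem:walk}
If $\tau\ge A$ and $v\in\Lambda(\tau)$, then $v$ can be reached from $0$ by steps of cost at most $\tau$ whose total cost is at most $A|h(v)|+C\tau$.
\end{lemma}

\begin{proof}
At most $B^2$ such steps reach $v+\langle\tilde t\,\rangle$, and they change the height by at most $B^3\tau$. At most $|h(v)|+B^3\tau$ steps $\pm\tilde t$ then finish the walk.
\end{proof}

For a constant integer $\lambda\ge A$, define the constants
\[
E=10B^2C\lambda^2,\qquad L=B!\,B^2E/\eps,\qquad \bar a=(BL+1)(AL+C\lambda),\qquad\lambda^+=2B^2\bar a/\eps .
\]
Let $\theta=\eps\,\MST/(2C)$, which exceeds $\lambda^+$ because $n$ is large. A step is {\bf short} if it costs at most $\lambda$, {\bf long} if it costs more than $\theta$, and {\bf medium} otherwise. A {\bf strip} is a coset of $\Lambda(\lambda)$, and a {\bf band} is a coset of $\Lambda(\theta)$. Let $\sigma\le B^2$ be the number of strips, and let $\kappa$ be the number of strips in a band.

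A {\bf cell} is the part of a strip whose heights lie in $[y,y+L)$ for some integer $y$. Because $h_t$ divides $L$, every cell is a translate of
\[
\mathcal K=\{v\in\Lambda(\lambda):0\le h(v)<L\}.
\]
Let $e=(L/h_t)\tilde t$, which has height $L$. For $p\in\{0,1\}$, let $a_p$ be the least cost of a walk of short steps from $0$ to $pe$ that visits every element of $\mathcal K$. The walk may leave $\mathcal K$. Thus $a_p$ is the price of covering a cell while crossing it with parity $p$. Visiting the elements of $\mathcal K$ one at a time with Lemma~\ref{lem:walk} shows that $a_p\le\bar a$. Since every step costs at least $1$, we can compute $a_p$ by enumeration. Choose $p^*$ with $a_{p^*}=\min\{a_0,a_1\}$, and put
\[
\rho=\min\Big\{\frac{c(s)}{|h_s|}: s\text{ medium},\ h_s\ne0\Big\},\qquad\beta=\min\Big\{\frac{|a_0-a_1|}L,\ \rho\Big\},
\]
where an empty minimum is infinite. The number $\beta$ is the price, per unit of height, of crossing a band with the wrong parity. One can pay it either by switching the parity of a strip or by running medium steps alongside.

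An {\bf itinerary} is a sequence $W$ of at most $8C/\eps$ long steps that, started at $0$, visits every coset of $H(\theta)$ and ends at some $z\in H(\theta)$. Let $\|W\|$ be the least value of $|h(v)|$ over the lifts $v\in\Lambda(\theta)$ of $z$. Our formula is
\[
\Phi(\lambda)=\frac{\sigma r}L\,a_{p^*}+\min_W\big(c(W)+\beta\|W\|\big).
\]
It can be evaluated in polynomial time. There are polynomially many itineraries. Membership in $\Lambda(\lambda)$ or $\Lambda(\theta)$ is tested in the group $\Lambda/\langle\tilde t\,\rangle$ of constant size, and only lifts with $|h(v)|\le B^2r$ need to be examined.

\begin{proposition}\label{prop:upper}
For every constant integer $\lambda\ge A$ we have $\OPT\le\Phi(\lambda)+\eps(\MST+2n)$.
\end{proposition}

\begin{proof}
Let $o$ be the order of $\omega$ modulo $\Lambda(\lambda)$. Then $H(\lambda)$ has $\sigma/o$ cosets in $\Z_n$, and it is covered by the projections of the cells $\mathcal K+ie$ for $0\le i<\lceil or/L\rceil$. Place the optimal walk for $p^*$ in each of these cells, and join consecutive cells by a doubled edge of length $t$. If $p^*=1$, also join the end of the last walk to $o\omega$, at cost $O(1)$ by Lemma~\ref{lem:walk}. The projection to $\Z_n$ is a graphical tour of $H(\lambda)$. Translate it to every coset. The total cost is at most
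\[
\frac{\sigma r}L(a_{p^*}+2A)+O(1)\le\frac{\sigma r}La_{p^*}+\eps n+O(1).
\]
There are at most $A$ cosets of $H(\lambda)$, so doubled edges of total cost at most $2A\theta$ make each coset of $H(\theta)$ connected. Next add the best itinerary $W$, as a walk from $0$ to $z$. The multigraph is now connected, and it remains to correct the parity at $0$ and $z$.

After negating $W$ if necessary, $z$ has a lift $v\in\Lambda(\theta)$ with $h(v)=\|W\|$. We have $\|W\|\le or/2$ because $o\omega\in\Lambda(\theta)$. If $\beta=|a_0-a_1|/L$, use the walk for $1-p^*$ instead in the first $j=\lfloor\|W\|/L\rfloor$ cells of $H(\lambda)$. This changes the parity at the projections of $0$ and $je$, and the doubled edges preserve connectivity. Then add a walk from $je$ to $v$, of cost at most $AL+C\theta$. If instead $\beta=c(s)/|h_s|$ for a medium $s$, take $\lfloor\|W\|/|h_s|\rfloor$ upward steps of length $s$ from $0$, and continue to $v$ at cost at most $AB\theta+C\theta$.

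In either case all degrees become even, at an additional cost of at most $\beta\|W\|+(AB+C)\theta+O(1)$. Finally, $(2A+AB+C)\theta\le\eps\,\MST$, and the $O(1)$ terms total at most $\eps n$.
\end{proof}

For the converse we need a gap between the short edges of a tour and all its other edges. Let $\lambda_1=A$ and $\lambda_{i+1}=\lambda_i^+$.

\begin{proposition}\label{prop:lower}
For some $i\le B^2+2C/\eps$ we have $\Phi(\lambda_i)\le(1+4\eps)\OPT$.
\end{proposition}

\begin{proof}
There are fewer than $B^2$ indices $i$ with $\Lambda(\lambda_i)\ne\Lambda(\lambda_{i+1})$. There are fewer than $2C/\eps$ indices for which an optimal tour spends more than $\eps\,\OPT/(2C)$ on edges with cost in $(\lambda_i,\lambda_{i+1}]$. Take an index of neither kind, and let $\lambda=\lambda_i$. By Lemma~\ref{lem:walk}, an edge of cost $c\in(\lambda,\lambda^+]$ can be replaced by short steps of total cost at most $ABc+C\lambda\le2Cc$. We obtain a graphical tour $T$ with $c(T)\le(1+\eps)\OPT$, in which every edge that is not short costs more than $\lambda^+$. It has at most $c(T)/\theta\le8C/\eps$ long edges.

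Write each edge of $T$ as $\{x,x+s\}$, and lift it to the edges $\{v,v+\tilde s\}$ for all lifts $v$ of $x$. The result is a multigraph $\tilde T$ on $\Lambda$ that has even degrees and is invariant under translation by $\omega$. An edge {\bf crosses} the integer $y$ if exactly one of its ends has height below $y$. Call $y$ {\bf clean} if no medium or long edge of $\tilde T$ has an end with height in $[y,y+L)$.

\begin{claim}\label{cl:cell}
Let $y$ be clean, let $X$ be a strip, and let $p$ be the parity of the number of short edges of $\tilde T$ in $X$ that cross $y$. Then the edges of $\tilde T$ with both ends in the cell of $X$ at heights $[y,y+L)$ cost at least $a_p-E$.
\end{claim}

We prove the claim by patching at the two ends of the cell, in the spirit of \cite{Aro98}. Write the cell as $u+\mathcal K$. Its \emph{bottom} consists of its vertices of height below $y+B\lambda$, and its \emph{top} of those of height at least $y+L-B\lambda$. Each has at most $B^2\lambda$ vertices. All edges that meet the cell are short, so only bottom and top vertices have edges leaving it.

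Consider the multigraph induced on the cell. Each of its components meets the bottom or the top, since otherwise it would project to a component of $T$ with at most $BL<n$ vertices. Its odd-degree vertices all lie in the bottom or the top, and the number in the bottom has parity $p$. Join each bottom vertex to $u$, and each top vertex to $u+e$, by a walk from Lemma~\ref{lem:walk}. Take the walk once if the vertex has odd degree, and twice otherwise. Each walk costs at most $2C\lambda$, so we add at most $8B^2C\lambda^2$ in all.

Now $u$ and $u+e$ have degrees of parity $p$, all other degrees are even, and every component contains $u$ or $u+e$. If there are two components, then two consecutive vertices among $u,u+\tilde t,\dots,u+e$ lie in different ones, and we join them by a doubled edge. An Euler trail of the result costs at least $a_p$, and we have added at most $E$. This proves the claim.

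\medskip
For a band $Z$, call the pair $(Z,y)$ {\bf wrong} if the number of short and medium edges of $\tilde T$ in $Z$ that cross $y$ is not congruent to $\kappa p^*$ mod $2$. Let $J$ be the number of wrong pairs with $0\le y<r$. Let $T_0$ consist of the short and medium edges of $T$.

\begin{claim}\label{cl:charge}
$\displaystyle \frac{\sigma r}La_{p^*}+\beta J\le c(T_0)+\eps n+\eps\,c(T)$.
\end{claim}

To each $y\in\{0,\dots,r-1\}$, charge a $1/L$ fraction of the cost of every short edge of $\tilde T$ with both heights in $[y,y+L)$. Also charge $\rho$ for every medium edge of $\tilde T$ that crosses $y$. Over all its lifts, a short edge of $T$ is charged at most $L$ times, and a medium edge of length $s$ is charged $|h_s|$ times. So the total charge is at most $c(T_0)$.

If $(Z,y)$ is wrong, then either a medium edge in $Z$ crosses $y$, or some strip in $Z$ is crossed at $y$ with parity $1-p^*$. By Claim~\ref{cl:cell}, a clean $y$ that lies in $J_y$ wrong pairs is charged at least
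\[
\frac\sigma La_{p^*}+\beta J_y-\frac{\sigma E}L .
\]
The subtracted terms total at most $\sigma rE/L\le\eps n$. At most $2Lc(T)/\lambda^+$ values of $y$ are not clean, and each of them has $\sigma a_{p^*}/L+\beta J_y\le\sigma\bar a/L$. Together they account for at most $\eps\,c(T)$. Summing over $y$ proves the claim.

\begin{claim}\label{cl:itin}
The long edges of $T$ can be oriented and ordered to form an itinerary $W$ with $\|W\|\le J$.
\end{claim}

Form an auxiliary graph whose nodes are the pairs $(Z,y)$, with $(Z,y)$ identified with $(Z+\omega,y+r)$. Join $(Z,y-1)$ to $(Z,y)$ whenever $(Z,y)$ is wrong. This graph has $J$ edges. Assign each $x\in\Z_n$ to the node given by the band and the height of any of its lifts.

The degree of the node $(Z,y)$ is odd exactly when the crossing parities of $Z$ at $y$ and at $y+1$ differ. This happens exactly when an odd number of ends of short and medium edges lie in $Z$ at height $y$. Since $\tilde T$ has even degrees, it happens exactly when an odd number of ends of long edges are assigned to the node. Hence the ends of the long edges of $T$ can be paired up by edge-disjoint paths of the auxiliary graph, where paths of length zero are allowed. If ends at $x$ and $x'$ are paired by a path of length $j$, then $x'-x$ has a lift in $\Lambda(\theta)$ whose height is at most $j$ in absolute value.

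The long edges and the pairs alternate along closed trails. Orient these trails. The sum of the oriented long steps is the negative of the sum of the differences $x'-x$ across the pairs. It therefore has a lift $v\in\Lambda(\theta)$ with $|h(v)|\le J$. On the cosets of $H(\theta)$, the oriented long edges have equal in-degree and out-degree, because paired ends lie in the same coset. They connect all the cosets, because $T$ is connected. An Euler circuit orders them into the required itinerary, which proves the claim.

\medskip
Claims~\ref{cl:charge} and~\ref{cl:itin} give $\Phi(\lambda)\le(1+\eps)c(T)+\eps n\le(1+4\eps)\OPT$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:ptas})]
We first compute a $(1+7\eps)$-estimate for a reduced instance. We may assume that $n$ is large, and we apply Lemma~\ref{lem:circle}. If it produces $\psi$, we return
\[
\min_{i\le B^2+2C/\eps}\Phi(\lambda_i)+\eps(\MST+2n),
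\]
which is correct by Propositions~\ref{prop:upper} and~\ref{prop:lower}. If it certifies $D(A)\le\eps n$, consider $\tau=A\eps^{-i}$ for $0\le i<1/\eps$. Each quotient has at most $A$ vertices, so we can compute $\OPT_\tau$ exactly. Also $D(\tau)\le D(A)+A\tau\le2\eps n$. By Lemma~\ref{lem:contract}, we may return $\min_\tau(M(\tau)+\OPT_\tau)+2\eps n$.

Now take an arbitrary instance, and let $c^*$ be the least $\tau\ge0$ with $g(\tau)\le1/\eps$. If $c^*=0$, then $\OPT=\OPT_0$, and the quotient has constant size. Otherwise consider $\tau=\eps^ic^*$ for $1\le i\le1/\eps$. For these values $g(\tau)>1/\eps$, so
\[
D(\tau)\le M(\tau)/g(\tau)\le\eps M(\tau).
\]
After its costs are divided by $\tau$, the quotient instance is reduced. So we can compute a $(1+7\eps)$-estimate $V_\tau$ of $\OPT_\tau$. By Lemma~\ref{lem:contract},
\[
\OPT\le\min_\tau\big((1+\eps)M(\tau)+V_\tau\big)\le(1+7\eps)(1+2\eps)\OPT .
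\]
Rescaling $\eps$ gives the estimate. Every upper bound that we used comes with an explicit graphical tour, and these tours can be listed in time polynomial in $n$ and the input size.
\end{proof}

\section{The Integrality Gap on Metric Instances}\label{sec:gap}

Theorem~\ref{thm:ptas} involves very large constants. We now show that on metric instances the subtour LP is already close to the optimum.

\begin{theorem}\label{thm:gap}
Every circulant instance satisfies $\GOPT\le\frac{10}9\VDV$. The integrality gap of the subtour LP on metric circulant instances is exactly $\frac{10}9$.
\end{theorem}

This extends the two-stripe guarantee of \cite{BBGR24} to any number of stripes. In the notation of Section~\ref{sec:bg}, put
\[
L_i=P_i+w_i,\qquad D_i=\sum_{j\le i}\lfloor k_j/2\rfloor w_j,\qquad\Delta_i=w_i-w_{i-1}\quad(i\ge2).
\]
Then $L_\ell=\VDV$, any two elements of $H_i$ are at distance at most $D_i\le P_i$, and for $i\ge2$
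\begin{equation}\label{eq:L}
L_i=k_i(P_{i-1}+w_i)=k_i(L_{i-1}+\Delta_i).
\end{equation}
Define $X_i=0$ if $i=1$ or $k_i=2$. Otherwise define
\[
X_i=\min\{D_{i-1},\ (k_i-2)\Delta_i+X_{i-1}\}.
\]

\begin{lemma}\label{lem:two}
$H_i$ has a graphical tour of cost at most $L_i+X_i$ that uses only the lengths $b_1,\dots,b_i$.
\end{lemma}

\begin{proof}
For $i=1$, take $k_1$ steps of length $b_1$. Let $i\ge2$ and $k=k_i$, and call $H_{i-1}+jb_i$ layer $j$. We give two constructions.

In the first, run through a layer along the path of Proposition~\ref{prop:path}, step by $b_i$, and do this $k$ times. Then return to the start inside layer $0$. This costs at most $L_i+D_{i-1}$.

The second is the construction of \cite{VDV91,GG08}. Fix the path of Proposition~\ref{prop:path} in layer $0$, and an edge $f$ of length $b_{i-1}$ on it. Copy both to layer $j$ by adding $jb_i$. Join the paths in layers $2j$ and $2j+1$ at both ends, which gives $\lfloor k/2\rfloor$ cycles of cost $2(P_{i-1}+w_i)$ each. If $k$ is odd, cover the last layer by the graphical tour of $H_{i-1}$ instead. That tour contains an edge of length $b_{i-1}$, and we translate it so that this edge is the copy of $f$. Merge consecutive pieces by deleting the copies of $f$ in layers $2j+1$ and $2j+2$ and adding two edges of length $b_i$. Each merge costs $2\Delta_i$. The total is $L_i+(k-2)\Delta_i$ if $k$ is even, and at most $L_i+(k-2)\Delta_i+X_{i-1}$ if $k$ is odd.
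\end{proof}

The next inequality says that a subgroup cannot have both a large diameter and a large excess. It is what keeps the losses at different levels from accumulating.

\begin{lemma}\label{lem:inv}
For every $i$ we have $2D_i+X_i\le L_i$.
\end{lemma}

\begin{proof}
This is clear for $i=1$. For $i\ge2$, Equation~\eqref{eq:L} and $D_{i-1}\le P_{i-1}$ give
\[
L_i-2D_i\ge k_iP_{i-1}-2D_{i-1}\ge(k_i-2)D_{i-1}\ge X_i .\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:gap})]
For the upper bound it suffices to show $L_\ell\ge9X_\ell$. We may assume that $\ell\ge2$ and $k=k_\ell\ge3$. By Equation~\eqref{eq:L}, Lemma~\ref{lem:inv}, and the definition of $X_\ell$,
\[
L_\ell\ge k(2D_{\ell-1}+X_{\ell-1}+\Delta_\ell)\ge k\Big(2+\frac1{k-2}\Big)X_\ell\ge9X_\ell .
\]
Together with Theorem~\ref{thm:GW}, this bounds the metric integrality gap by $\frac{10}9$.

For the lower bound, let $q\ge4$ with $q\equiv1\pmod3$, and let $n=6q$. Give length $3$ cost $1$, give length $q$ cost $q$, and take the shortest-path metric. There are three layers, each a cycle on $2q$ vertices. Passing to the metric does not change $g(\tau)$, so $\LPOPT=\VDV=9q-3$.

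Consider a graphical tour in the two original stripes. It has at least $n$ edges, and at least three of them have length $q$. If four or more have length $q$, it costs at least $10q-4$. Otherwise it has one edge between each pair of layers. Then it covers layer $j$ by a single walk, whose ends are at some distance $d_j$ along the layer. The three steps of length $q$ add up to $n/2$, so $d_1+d_2+d_3\ge q$. The walk in layer $j$ uses the edges of one arc between its ends an odd number of times, and those of the other arc an even number of times, and it omits at most one edge. So it costs at least $2q-2+d_j$. In all, the tour costs at least $3q+3(2q-2)+q=10q-6$. Thus
\[
\frac{\TSPOPT}{\LPOPT}\ge\frac{10q-6}{9q-3}\longrightarrow\frac{10}9 .\qedhere
\]
\end{proof}

\section{Conclusions}

Unless P${}={}$NP, Theorems~\ref{thm:hard} and~\ref{thm:ptas} identify the approximation threshold of circulant TSP in the stripe-list model: it is $2$ when each city must be visited exactly once, and $1$ when cities may be revisited. The corresponding integrality gaps of the subtour LP are $2$ and $\frac{10}9$. In both problems the difficulty lies in closing up a walk that winds once around the layers. A graphical tour can simply walk back to its starting point, while a Hamiltonian cycle may have to solve a hard linear equation in order to land there.

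We have not determined the best ratio for non-metric instances when time polynomial in $n$ is allowed. Theorem~\ref{thm:hard} does not apply there, and Theorem~\ref{thm:ineq} does not cover formulations with additional variables. Our hard instances also have many stripes, one of which is free. Is there an approximation scheme for $\TSPOPT$ when the number of stripes is fixed, or when the two cheapest stripes have comparable costs?

On the metric side, the running time in Theorem~\ref{thm:ptas} depends very badly on $\eps$, and a practical algorithm that beats $\frac{10}9$ would be of interest. It would also be interesting to know whether Theorems~\ref{thm:ptas} and~\ref{thm:gap} extend to all metrics with a transitive group of isometries.

\begin{thebibliography}{99}\small

\bibitem{Aro98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

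\bibitem{ABSS97} S.~Arora, L.~Babai, J.~Stern, and Z.~Sweedyk. The hardness of approximate optima in lattices, codes, and systems of linear equations. \emph{J. Comput. System Sci.}, 54(2):317--331, 1997.

\bibitem{BGK16} Y.~Bartal, L.-A. Gottlieb, and R.~Krauthgamer. The traveling salesman problem: Low-dimensionality implies a polynomial time approximation scheme. \emph{SIAM J. Comput.}, 45(4):1563--1581, 2016.

\bibitem{BBGR24} A.~Beal, Y.~Bouabida, S.~C. Gutekunst, and A.~Rustad. Circulant TSP special cases: Easily-solvable cases and improved approximations. \emph{Oper. Res. Lett.}, 2024.

\bibitem{BGLR93} M.~Bellare, S.~Goldwasser, C.~Lund, and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. In \emph{Proc. 25th STOC}, pages 294--304, 1993.

\bibitem{BFT17} I.~Benjamini, H.~Finucane, and R.~Tessera. On the scaling limit of finite vertex transitive graphs with large diameter. \emph{Combinatorica}, 37(3):333--374, 2017.

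\bibitem{Bur98} R.~E. Burkard, V.~G. De\u{\i}neko, R.~van Dal, J.~A.~A. van der Veen, and G.~J. Woeginger. Well-solvable special cases of the traveling salesman problem: A survey. \emph{SIAM Rev.}, 40(3):496--546, 1998.

\bibitem{Chr76} N.~Christofides. Worst-case analysis of a new heuristic for the travelling salesman problem. Technical report, Carnegie Mellon University, 1976.

\bibitem{dKD11} E.~de Klerk and C.~Dobre. A comparison of lower bounds for the symmetric circulant traveling salesman problem. \emph{Discrete Appl. Math.}, 159(16):1815--1826, 2011.

\bibitem{Gar77} R.~S. Garfinkel. Minimizing wallpaper waste, part 1: A class of traveling salesman problems. \emph{Oper. Res.}, 25(5):741--751, 1977.

\bibitem{GG08} I.~Gerace and F.~Greco. Bounds for the symmetric circulant traveling salesman problem. Technical report, Universit\`a di Perugia, 2008.

\bibitem{GI98} I.~Gerace and R.~W. Irving. The traveling salesman problem in circulant graphs. Technical report, University of Glasgow, 1998.

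\bibitem{GLS85} P.~C. Gilmore, E.~L. Lawler, and D.~B. Shmoys. Well-solved special cases. In \emph{The Traveling Salesman Problem: A Guided Tour of Combinatorial Optimization}, pages 87--143. Wiley, 1985.

\bibitem{GreG07} F.~Greco and I.~Gerace. The traveling salesman problem in circulant weighted graphs with two stripes. \emph{Electron. Notes Theor. Comput. Sci.}, 169:99--109, 2007.

\bibitem{Gut25} S.~C. Gutekunst. Circulant TSP: Vertices of the edge-length polytope and superpolynomial lower bounds. arXiv:2506.10758, 2025.

\bibitem{GJW22} S.~C. Gutekunst, B.~Jin, and D.~P. Williamson. The two-stripe symmetric circulant TSP is in P. \emph{Math. Program.}, 2025. arXiv:2207.10254.

\bibitem{GW19} S.~C. Gutekunst and D.~P. Williamson. Characterizing the integrality gap of the subtour LP for the circulant traveling salesman problem. \emph{SIAM J. Discrete Math.}, 33(4), 2019. arXiv:1902.06808.

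\bibitem{GW23} S.~C. Gutekunst and D.~P. Williamson. The circlet inequalities: A new, circulant-based, facet-defining inequality for the TSP. \emph{Math. Oper. Res.}, 48(1), 2023. arXiv:2012.12363.

\bibitem{KKO21} A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A (slightly) improved approximation algorithm for metric TSP. In \emph{Proc. 53rd STOC}, pages 32--45, 2021.

\bibitem{KLS15} M.~Karpinski, M.~Lampis, and R.~Schmied. New inapproximability bounds for TSP. \emph{J. Comput. System Sci.}, 81(8):1665--1677, 2015.

\bibitem{Mit99} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. \emph{SIAM J. Comput.}, 28(4):1298--1309, 1999.

\bibitem{NR92} D.~Naddef and G.~Rinaldi. The crown inequalities for the symmetric traveling salesman polytope. \emph{Math. Oper. Res.}, 17(2):308--326, 1992.

\bibitem{Serd78} A.~I. Serdyukov. On some extremal walks in graphs (in Russian). \emph{Upravlyaemye Sistemy}, 17:76--79, 1978.

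\bibitem{VDV91} J.~A.~A. van der Veen, R.~van Dal, and G.~Sierksma. The symmetric circulant traveling salesman problem. Research memorandum, University of Groningen, 1991.

\end{thebibliography}
\end{document}
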